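\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\emphbf}[1]{\textbf{#1}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\tn}{\mathtt{n}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\op}{op}

\begin{document}

\title{Uniqueness of exact Borel subalgebras via bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

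\begin{abstract}
In \cite{KM25}, K\"ulshammer and Miemietz proved that the Morita class of a quasi-hereditary algebra determines a basic regular exact Borel subalgebra, including its embedding, and a basic directed bocs, both up to isomorphism. We give a short proof of these results without $A_\infty$-algebras. The isomorphism is read off from a sub-bimodule of the Morita bimodule, which is the kernel of a single lifted map. The argument also shows that basic regular exact Borel subalgebras of one algebra are conjugate, a theorem of Rodriguez Rasmussen. The description of the $A_\infty$-structure on the $\Ext$-algebra of the standard modules, on which the original proof rests, is recovered as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$. The standard modules of a quasi-hereditary algebra \cite{CPS88} generalise Verma modules. Koenig \cite{Koe95} introduced exact Borel subalgebras in order to obtain them, as in Lie theory, by inducing simple modules. Such subalgebras need not exist and need not be unique. Koenig, K\"ulshammer and Ovsienko \cite{KKO14} showed that they do exist up to Morita equivalence, by realising every quasi-hereditary algebra, up to Morita equivalence, as the right algebra of a directed bocs. Their subalgebras are basic, and they are regular in the sense of \cite{BKK20}: induction is bijective on extension groups of positive degree between simple modules.

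These two properties restore uniqueness. The first assertion below is the main theorem of K\"ulshammer and Miemietz \cite{KM25}, and the second is due to Rodriguez Rasmussen \cite{RR24}.

\begin{thmx}\label{thmA}
Suppose that $A\subseteq R$ and $B\subseteq S$ are basic regular exact Borel subalgebras, and that $R$ and $S$ are Morita equivalent as quasi-hereditary algebras. Then there is an algebra isomorphism $f\colon R\to S$ with $f(A)=B$. If $R=S$ as quasi-hereditary algebras, then $f$ can be chosen to be inner.
\end{thmx}

In the language of bocses, the result of \cite{KM25} takes the following form.

\begin{thmx}\label{thmB}
Two basic directed bocses are isomorphic if their right algebras are Morita equivalent as quasi-hereditary algebras.
\end{thmx}

The proof in \cite{KM25} computes part of an $A_\infty$-structure on the $\Ext$-algebra of the standard modules from a presentation of the bocs, and then applies Kadeishvili's theorem. The proof in \cite{RR24}, which is the closest to ours, produces an equivalence between $\modu A$ and $\modu B$ compatible with induction. It does so by means of $A_\infty$-morphisms and twisted modules. Conde \cite{Con21} gave an elementary proof that $R\cong S$ and that $A$ and $B$ have the same Cartan matrix, but this does not yield an isomorphism of the subalgebras.

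Our aim is to prove both theorems using only adjunctions and Nakayama's lemma. Let $M$ be an $R$-$S$-bimodule inducing the Morita equivalence. As a right $B$-module it is projective, and its fibres $M\otimes_B L_B(\ti)$ are the standard $R$-modules. Each fibre thus contains the simple $A$-module $L_A(\ti)$, and regularity says that the quotient is an injective $A$-module. The key point is that injectivity allows us to lift the quotient maps from the fibres to $M$ in one step. The kernel of the lift is an $A$-$B$-sub-bimodule with one-dimensional fibres, so it has the form $uB$. The required isomorphism is then given by
\[ru=uf(r).\]

The injectivity of the quotients is known, see \cite{BB91}, \cite[Section 2]{BKK20} and \cite[Section 3]{Con21}; we include the short proof. The lifting lemma is similar in spirit to a theorem of Auslander and Reiten \cite[Theorem 3.1]{AR91}, which detects projectivity of a bimodule on its fibres. The overall plan, to construct a homomorphism $A\to B$ and to test its surjectivity on $\Ext^1$, is modelled on the uniqueness of hulls in deformation theory \cite{Sch68,Lau02}.

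The second main theorem of \cite{KM25} is the description of the $A_\infty$-structure mentioned above. Although we do not need it, we show that it follows from Theorem \ref{thmB} and the existence theorem of \cite{KKO14} by changing generators in a tensor algebra. This works for arbitrary splittings, where \cite{KM25} uses specially constructed ones.

The sections are arranged as follows. Section \ref{sec:bimodules} fixes the terminology and contains the two lemmas on which the proof is based. In Section \ref{sec:uniqueness}, we prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:ainfinity} derives the statement on $A_\infty$-structures. No result of \cite{KM25} or \cite{RR24} is used.

\section{Quasi-hereditary algebras and bimodules}\label{sec:bimodules}

After recalling the relevant notions (Section \ref{sec:definitions}), we express regularity in terms of the restrictions of the standard modules (Section \ref{sec:restriction}). We then show how to lift submodules from the fibres of a bimodule (Section \ref{sec:lifting}).

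\subsection{Definitions and conventions}\label{sec:definitions}

Algebras, modules and bimodules are finite dimensional over $\Bbbk$, subalgebras are unital, and functors are $\Bbbk$-linear. Modules are left modules unless specified otherwise. We write $D=\Hom_\Bbbk(-,\Bbbk)$.

For a basic algebra $A$ with radical $J_A$, we fix a complete set $e_{\mathtt 1},\dots,e_\tn$ of primitive orthogonal idempotents. Their span is denoted by $\LL\cong A/J_A$, and the corresponding one-dimensional simple modules by $L_A(\ti)$. For a right $A$-module $N$, we call
\[N\otimes_A L_A(\ti)\cong (N/NJ_A)e_\ti\]
the $\ti$-th \emphbf{fibre} of $N$. We use two standard consequences of Nakayama's lemma.
\begin{enumerate}[(N1)]
\item A homomorphism to a projective right module is a split epimorphism if it is surjective on all fibres, and an isomorphism if it is bijective on all fibres.
\item A projective right module is isomorphic to $\bigoplus_\ti (e_\ti A)^{d_\ti}$, where $d_\ti$ is the dimension of its $\ti$-th fibre.
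\end{enumerate}

An algebra $R$ with $\tn$ simple modules is \emphbf{quasi-hereditary} with \emphbf{standard modules} $\Delta(\mathtt 1),\dots,\Delta(\tn)$ if ${}_RR$ is filtered by these modules, $\End_R(\Delta(\ti))=\Bbbk$, $\Hom_R(\Delta(\ti),\Delta(\tj))=0$ for $\ti>\tj$, and $\Ext^1_R(\Delta(\ti),\Delta(\tj))=0$ for $\ti\geq\tj$. A \emphbf{Morita equivalence of quasi-hereditary algebras} is an equivalence of module categories under which the standard modules correspond to each other. A basic subalgebra $A\subseteq R$ with $\tn$ simple modules is an \emphbf{exact Borel subalgebra} if $R$ is a projective right $A$-module, $R\otimes_AL_A(\ti)\cong\Delta(\ti)$ for all $\ti$, and $A$ is \emphbf{directed}, that is, $e_\tj J_Ae_\ti=0$ for $\ti\geq\tj$.

Neither quasi-heredity nor directedness is needed for Theorem \ref{thmA}, so we define regularity for subalgebras of an arbitrary algebra.

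\begin{defn}\label{def:regular}
Let $A$ be a basic subalgebra of an algebra $R$ and put $\Delta_R(\ti)=R\otimes_AL_A(\ti)$. We call $A$ \emphbf{exact} if $R$ is a projective right $A$-module and all $\Delta_R(\ti)$ are non-zero. We call $A$ \emphbf{regular} if, in addition, the maps
\[\Ext^m_A(L_A(\tj),L_A(\ti))\to\Ext^m_R(\Delta_R(\tj),\Delta_R(\ti))\]
induced by $R\otimes_A-$ are bijective for all $\ti,\tj$ and all $m\geq1$.
\end{defn}

A basic regular exact Borel subalgebra is regular in this sense.

\subsection{Restrictions of standard modules}\label{sec:restriction}

Let $A\subseteq R$ be exact. The $A$-linear map $\eta\colon L_A(\ti)\to\Delta_R(\ti)$, $x\mapsto1\otimes x$, is injective, since its domain is simple and its image generates the non-zero $R$-module $\Delta_R(\ti)$. We obtain a short exact sequence of $A$-modules
\begin{equation}\label{eq:ses}
0\to L_A(\ti)\xrightarrow{\eta}\Delta_R(\ti)\to C(\ti)\to0.
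\end{equation}

\begin{lem}\label{lem:regular}
An exact subalgebra $A\subseteq R$ is regular if and only if, for every $\ti$, the $A$-module $C(\ti)$ is injective and the map $\soc_A\Delta_R(\ti)\to\soc_AC(\ti)$ is surjective.
\end{lem}

\begin{proof}
The functor $R\otimes_A-$ preserves projective resolutions. Adjunction therefore gives isomorphisms $\Ext^m_R(\Delta_R(\tj),\Delta_R(\ti))\cong\Ext^m_A(L_A(\tj),\Delta_R(\ti))$, which turn the maps in Definition \ref{def:regular} into the maps induced by $\eta$. These occur in the long exact sequence
\[\cdots\to\Ext^m_A(\LL,L_A(\ti))\xrightarrow{\eta_m}\Ext^m_A(\LL,\Delta_R(\ti))\to\Ext^m_A(\LL,C(\ti))\to\Ext^{m+1}_A(\LL,L_A(\ti))\xrightarrow{\eta_{m+1}}\cdots\]
of \eqref{eq:ses}. If $\eta_1$ is surjective and $\eta_2$ is injective, then $\Ext^1_A(\LL,C(\ti))=0$, so $C(\ti)$ is injective. Conversely, if $C(\ti)$ is injective, then $\eta_m$ is surjective for $m\geq1$ and injective for $m\geq2$. Finally, $\eta_1$ is injective precisely when $\Hom_A(\LL,\Delta_R(\ti))\to\Hom_A(\LL,C(\ti))$ is surjective, which is the condition on socles.
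\end{proof}

\subsection{Lifting submodules}\label{sec:lifting}

The following lemma takes the place of the $A_\infty$-arguments in the earlier proofs.

\begin{lem}\label{lem:lifting}
Let $A$ be an algebra, $B$ a basic algebra, and $M$ an $A$-$B$-bimodule which is projective as a right $B$-module. For each $\ti$, let $X(\ti)\subseteq M\otimes_BL_B(\ti)$ be an $A$-submodule whose quotient $C(\ti)$ is injective. Then there is a sub-bimodule $N\subseteq M$, projective as a right $B$-module, such that the inclusion induces isomorphisms $N\otimes_BL_B(\ti)\to X(\ti)$.
\end{lem}

\begin{proof}
For a right $B$-module $Y$, we have $C(\ti)\otimes_\Bbbk Y\cong\Hom_\Bbbk(DY,C(\ti))$, and hence
\[\Hom_{A\otimes B^{\op}}(M,C(\ti)\otimes_\Bbbk Y)\cong\Hom_A(M\otimes_BDY,C(\ti)),\]
naturally in $Y$. The right hand side is exact in $Y$, because $M_B$ is projective and $C(\ti)$ is injective. Apply this to the surjections $e_\ti B\to e_\ti B/e_\ti J_B$ and put
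\[T=\bigoplus_\ti C(\ti)\otimes_\Bbbk e_\ti B.\]
It follows that every bimodule map $M\to T/TJ_B$ lifts to a bimodule map $M\to T$.

Now $M/MJ_B$ is the direct sum of the fibres of $M$, and $T/TJ_B$ is the direct sum of the fibres $C(\ti)$ of $T$. The quotient maps $M\otimes_BL_B(\ti)\to C(\ti)$ thus define a bimodule map $M\to M/MJ_B\to T/TJ_B$. Let $p\colon M\to T$ be a lift and set $N=\ker p$. On fibres, $p$ induces the quotient maps. Since $T_B$ is projective, (N1) shows that
\[0\to N\to M\xrightarrow{p}T\to0\]
is a split exact sequence of right $B$-modules. Therefore $N_B$ is projective, and its $\ti$-th fibre is the kernel $X(\ti)$ of the $\ti$-th quotient map.
\end{proof}

\section{Uniqueness of exact Borel subalgebras and bocses}\label{sec:uniqueness}

In this section, we use Lemma \ref{lem:lifting} to construct a homomorphism between two regular subalgebras (Section \ref{sec:comparison}) and extend it to the ambient algebras (Section \ref{sec:main}). The statement for bocses follows by duality (Section \ref{sec:bocses}).

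\subsection{The comparison homomorphism}\label{sec:comparison}

\begin{prop}\label{prop:comparison}
Let $A\subseteq R$ be regular, and let $B$ be a basic algebra with as many simple modules as $A$. Let $M$ be an $R$-$B$-bimodule, projective as a right $B$-module, with $M\otimes_BL_B(\ti)\cong\Delta_R(\ti)$ as $R$-modules for all $\ti$.
\begin{enumerate}[(i)]
\item There are an element $u\in M$ and an algebra homomorphism $\varphi\colon A\to B$, with $\varphi(e_\ti)=e_\ti$ for all $\ti$, such that $au=u\varphi(a)$ for all $a\in A$ and
\[R\otimes_AB\to M,\qquad r\otimes b\mapsto rub,\]
is an isomorphism of $R$-$B$-bimodules.
\item If $M\otimes_B-$ sends non-split extensions of simple modules to non-split extensions, then $\varphi$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Identify the fibres of $M$ with the $\Delta_R(\ti)$. By Lemma \ref{lem:regular}, we may apply Lemma \ref{lem:lifting} to the submodules $\eta(L_A(\ti))$. We obtain an $A$-$B$-sub-bimodule $N\subseteq M$, projective over $B$, with fibres $L_A(\ti)$. On the $\ti$-th fibre, the multiplication map $R\otimes_AN\to M$ is the identity $R\otimes_AL_A(\ti)\to\Delta_R(\ti)$. By (N1), it is an isomorphism.

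The right $B$-module $e_\tj N$ is projective, and its $\ti$-th fibre $e_\tj L_A(\ti)$ has dimension $\delta_{\ti\tj}$. By (N2), there is an isomorphism $e_\tj B\to e_\tj N$. Let $u_\tj\in e_\tj Ne_\tj$ be the image of $e_\tj$ and put $u=\sum_\tj u_\tj$. Then $b\mapsto ub$ is a bijection $B\to N$. Since $AN\subseteq N$, the equation $au=u\varphi(a)$ defines an algebra homomorphism $\varphi\colon A\to B$, and $e_\tj u=u_\tj=ue_\tj$ gives $\varphi(e_\tj)=e_\tj$. Substituting $N=uB$ into $R\otimes_AN\cong M$ proves (i).

(ii) The restriction of $L_B(\ti)$ along $\varphi$ is $N\otimes_BL_B(\ti)\cong L_A(\ti)$, so $\varphi(J_A)\subseteq J_B$. As $B=\varphi(\LL)\oplus J_B$, the subspace $H=\varphi(J_A)+J_B^2$ is an ideal of $B$.

Suppose that $H\neq J_B$. Then $B/H$ is not semisimple, so there is a non-split extension $E$ of two simple $B$-modules which is annihilated by $H$. Its restriction along $\varphi$ is annihilated by $J_A$ and therefore splits. By (i), the sequence $M\otimes_BE\cong R\otimes_AE$ splits as well, contrary to our assumption.

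Hence $J_B=\varphi(J_A)+J_B^2$. Taking powers gives $J_B^m\subseteq\varphi(A)+J_B^{m+1}$ for all $m\geq0$. Since $J_B$ is nilpotent, $B=\varphi(A)$.
\end{proof}

\subsection{The main result}\label{sec:main}

We prove Theorem \ref{thmA} in the following more precise form.

\begin{thm}\label{thm:main}
Let $A\subseteq R$ and $B\subseteq S$ be regular subalgebras, each with $\tn$ simple modules. Let $M$ be an $R$-$S$-bimodule such that $M\otimes_S-$ is an equivalence and $M\otimes_S\Delta_S(\ti)\cong\Delta_R(\ti)$ for all $\ti$. Then there are a basis element $u$ of ${}_RM$ and an algebra isomorphism $f\colon R\to S$ such that
\[ru=uf(r)\ \text{ for all }r\in R,\qquad f(A)=B,\qquad f(e_\ti)=e_\ti\ \text{ for all }\ti.\]
\end{thm}

\begin{proof}
Since $M_S$ and $S_B$ are projective, so is $M_B$. The functor $M\otimes_B-$ is the composition of $S\otimes_B-$ with the equivalence $M\otimes_S-$. It therefore sends $L_B(\ti)$ to $\Delta_R(\ti)$ and, by regularity of $B$, is injective on $\Ext^1$ between simple modules. Proposition \ref{prop:comparison} provides $u\in M$ and a surjection $\varphi\colon A\to B$. The same argument for the inverse equivalence provides a surjection $B\to A$. Thus $\dim A=\dim B$, and $\varphi$ is bijective.

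Consequently, $R\cong R\otimes_AB\cong M$ via $r\mapsto ru$, so ${}_RM$ is free with basis $u$. By Morita theory, every endomorphism of ${}_RM$ is right multiplication by a unique element of $S$. Hence $ru=uf(r)$ defines a bijection $f\colon R\to S$. It is an algebra homomorphism, as $uf(r)f(r')=ruf(r')=rr'u$, and it restricts to $\varphi$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write the Morita equivalence as $M\otimes_S-$, number the simple $B$-modules so that $M\otimes_S\Delta_S(\ti)\cong\Delta_R(\ti)$, and apply Theorem \ref{thm:main}. If $R=S$ as quasi-hereditary algebras, take $M=R$. Then $Ru=R$, so $u$ is a unit and $f(r)=u^{-1}ru$.
\end{proof}

\subsection{Uniqueness of bocses}\label{sec:bocses}

A \emphbf{bocs} $(A,V)$ consists of a basic algebra $A$ and an $A$-bimodule $V$, together with bimodule maps $\mu\colon V\to V\otimes_AV$ and $\varepsilon\colon V\to A$ forming a coassociative comultiplication and a counit. We put $\overline V=\ker\varepsilon$. An \emphbf{isomorphism} $(A,V)\to(B,W)$ consists of an algebra isomorphism $A\to B$ and a bijection $V\to W$ which are compatible with the bimodule structures, comultiplications and counits.

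\begin{defn}
A bocs $(A,V)$ is called
\begin{enumerate}[(i)]
\item \emphbf{directed} if $A$ is directed, $\varepsilon$ is surjective, and $\overline V$ is a direct sum of bimodules $Ae_\tk\otimes_\Bbbk e_\tj A$ with $\tj<\tk$;
\item \emphbf{normal} if it is equipped with a \emphbf{group-like} element $\omega\in V$, meaning that $\mu(\omega)=\omega\otimes\omega$ and $\varepsilon(\omega)=1$;
\item \emphbf{basic} if it is normal and \emphbf{regular}, the latter meaning that $\partial(a)=\omega a-a\omega$ lies in $J_A\overline V+\overline VJ_A$ for all $a\in J_A$.
\end{enumerate}
\end{defn}

The \emphbf{right algebra} of $(A,V)$ is the space $R=\Hom_A(V,A)$ of left $A$-linear maps, with unit $\varepsilon$ and product
\[(st)(v)=\sum t\big(v'\,s(v'')\big),\qquad\text{where }\mu(v)=\sum v'\otimes v''.\]
If $\varepsilon$ is surjective, then $a\mapsto\varepsilon(-)a$ embeds $A$ as a subalgebra of $R$, and $(asb)(v)=s(va)b$ for $a,b\in A$. The right algebra of a directed bocs is quasi-hereditary with standard modules $R\otimes_AL_A(\ti)$ by \cite[Section 11]{KKO14}. This explains the hypothesis of Theorem \ref{thmB}.

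The next two lemmas are known, see \cite{BKK20}; the second is an instance of Sweedler's duality \cite{Swe75} between corings and ring extensions. We give direct proofs.

\begin{lem}\label{lem:bocsregular}
If $(A,V)$ is a basic directed bocs with right algebra $R$, then $A\subseteq R$ is regular.
\end{lem}

\begin{proof}
The left $A$-module $V=A\omega\oplus\overline V$ is projective. Hence $R_A$ is projective and $R\otimes_A-\cong\Hom_A(V,-)$. In particular, $A$ is exact, and \eqref{eq:ses} becomes
\[0\to L_A(\ti)\to\Hom_A(V,L_A(\ti))\to\Hom_A(\overline V,L_A(\ti))\to0.\]
The last term is a direct sum of modules $\Hom_\Bbbk(e_\tj A,e_\tk L_A(\ti))$, so it is injective.

Let $g\colon\overline V\to L_A(\ti)$ lie in its socle, so that $g(\overline VJ_A)=0$. Since $L_A(\ti)$ is simple, also $g(J_A\overline V)=0$. Extend $g$ to $V$ by zero on $A\omega$. For $a\in A$, $v\in\overline V$ and $x\in J_A$, regularity of the bocs gives
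\[g\big((a\omega+v)x\big)=g(ax\omega)+a\,g(\partial(x))+g(vx)=0.\]
The extension thus lies in the socle of $\Hom_A(V,L_A(\ti))$, and Lemma \ref{lem:regular} applies.
\end{proof}

\begin{lem}\label{lem:dual}
Let $(A,V)$ and $(B,W)$ be directed bocses with right algebras $R$ and $S$. For every algebra isomorphism $f\colon R\to S$ with $f(A)=B$, there is a map $g\colon V\to W$ such that $(f|_A,g)$ is an isomorphism of bocses.
\end{lem}

\begin{proof}
As ${}_AV$ is projective, evaluation identifies $V$ with $\Hom_{A^{\op}}(R,A)$, and likewise for $W$. Hence the rule $f(s)(g(v))=f(s(v))$, for $s\in R$, defines a bijection $g\colon V\to W$.

Choose a dual basis $v_k\in V$, $s_k\in R$, so that $v=\sum_ks_k(v)v_k$ for all $v\in V$. The structure of $V$ can then be expressed in terms of the extension $A\subseteq R$:
\[s(avb)=a\cdot(bs)(v),\qquad\varepsilon(v)=1_R(v),\qquad\mu(v)=\sum_{k,l}(s_ks_l)(v)\,v_l\otimes v_k.\]
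The last formula follows from $v'\otimes v''=\sum_{k,l}s_l(v's_k(v''))\,v_l\otimes v_k$. The first formula shows that $g(avb)=f(a)g(v)f(b)$, so the $g(v_k)$ and $f(s_k)$ form a dual basis for $W$. The other two then show that $g$ respects counits and comultiplications.
\end{proof}

We can now prove Theorem \ref{thmB}, with a supplement for use in Section \ref{sec:ainfinity}.

\begin{thm}\label{thm:bocs}
Let $(A,V)$ and $(B,W)$ be basic directed bocses whose right algebras are Morita equivalent as quasi-hereditary algebras, with vertices labelled so that the standard modules correspond. Then there is an isomorphism $(A,V)\to(B,W)$ preserving each $e_\ti$. If both group-like elements commute with the $e_\ti$, then they are preserved as well.
\end{thm}

\begin{proof}
By Lemma \ref{lem:bocsregular}, Theorem \ref{thm:main} applies to the right algebras, and Lemma \ref{lem:dual} turns the resulting map $f$ into an isomorphism $(f|_A,g)$ of bocses. Under the additional assumption, $g(\omega_V)-\omega_W$ lies in $\overline W$ and commutes with the $e_\ti$. It therefore belongs to $\bigoplus_\ti e_\ti\overline We_\ti$, which is zero by directedness.
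\end{proof}

\section{$A_\infty$-structures on Ext-algebras}\label{sec:ainfinity}

In this section, we deduce the second main theorem of \cite{KM25} from Theorem \ref{thm:bocs}. We first recall the construction of \cite{KKO14} (Section \ref{sec:dualbar}) and then adapt it to a given presentation of a bocs (Section \ref{sec:presentation}).

Fix a basic directed bocs $(A,V)$ with right algebra $R$, and put $\Delta=\bigoplus_\ti\Delta_R(\ti)$. As in \cite{KM25}, the group-like element is taken to commute with the $e_\ti$. Unadorned tensor products and tensor algebras are over $\LL$, and all maps are $\LL$-bimodule maps. The category of $\LL$-bimodules is semisimple, so such maps lift along surjections.

\subsection{The dual bar construction}\label{sec:dualbar}

Following Ro\u\i ter \cite{Roi79}, the \emphbf{dg algebra of the bocs} is $\mathcal D=T_A(\overline V)$, with $\overline V$ in degree $1$ and differential
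\[\partial(a)=\omega a-a\omega,\qquad\partial(v)=\omega\otimes_Av+v\otimes_A\omega-\mu(v)\qquad(a\in A,\ v\in\overline V).\]
An isomorphism of bocses which preserves group-like elements induces an isomorphism of their dg algebras.

Since $R$ is quasi-hereditary, $\Ext^\bullet_R(\Delta,\Delta)=\LL\oplus\mathfrak m$ is finite dimensional, where
\[\mathfrak m=\bigoplus_{\ti<\tj}\Ext^\bullet_R(\Delta_R(\ti),\Delta_R(\tj)).\]
Define a graded $\LL$-bimodule $U$ by $e_\tj U^pe_\ti=D\Ext_R^{1-p}(\Delta_R(\ti),\Delta_R(\tj))$ for $\ti<\tj$, and by zero for $\ti\geq\tj$. The tensor algebra $\Omega=T(U)$ is finite dimensional, and the ideal $\Omega_+$ generated by $U$ is nilpotent.

The \emphbf{dual bar construction} identifies strictly unital $A_\infty$-structures on $\Ext^\bullet_R(\Delta,\Delta)$ having $m_1=0$ with differentials $d$ on $\Omega$ having $d(\LL)=0$ and $d(U)\subseteq\Omega_+^2$. The component $U\to U^{\otimes n}$ of $d$ is dual to $m_n$, and isomorphisms of dg algebras over $\LL$ correspond to $A_\infty$-isomorphisms; see \cite{Kel01} and \cite[Section 4]{KKO14}. The word `dual' is always meant in this sense, which incorporates the shifts and Koszul signs. We call an $A_\infty$-structure a \emphbf{minimal model} if it is isomorphic to the one which Kadeishvili's theorem \cite{Kad80} assigns to the dg endomorphism algebra of a projective resolution of $\Delta$.

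Let $K\subseteq\Omega$ be the ideal generated by the elements of negative degree, and let $\rho\colon\Omega\to\Omega/K$ be the projection. We use the existence theorem of Koenig, K\"ulshammer and Ovsienko in the form in which they prove it.

\begin{thm}[{\cite[Theorem 1.1, Sections 6--8 and 11]{KKO14}}]\label{thm:KKO}
If $(\Omega,d)$ corresponds to a minimal model, then $\Omega/(K+dK)$ is the dg algebra of a normal directed bocs, whose group-like element commutes with the $e_\ti$. The right algebra of this bocs is Morita equivalent to $R$ by an equivalence matching standard modules with the same label.
\end{thm}

This bocs is regular, by the inclusion $d(U^0)\subseteq\Omega_+^2$ and the Leibniz rule. Theorem \ref{thm:bocs} thus identifies its dg algebra with $\mathcal D$. In other words, there is a surjection of dg algebras over $\LL$
\begin{equation}\label{eq:q}
q\colon\Omega\to\mathcal D\qquad\text{with}\qquad\ker q=K+dK.
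\end{equation}

\subsection{Multiplications from a presentation}\label{sec:presentation}

Write $A=\Bbbk Q/I$ with $I$ admissible, and $\overline V=A\otimes\Phi\otimes A$ for an $\LL$-bimodule $\Phi$. Let $Q_1$ be the span of the arrows, $Q_+$ the ideal which they generate, and $\Gamma=I/(Q_+I+IQ_+)$.

\begin{thm}\label{thm:ainfinity}
Let $\theta\colon A\to\Bbbk Q$ and $\zeta\colon\Gamma\to I$ be any splittings of the canonical projections. Then there are a minimal model structure $(m_n)$ on $E^\bullet=\Ext_R^\bullet(\Delta,\Delta)$ and identifications of $\Phi$, $Q_1$ and $\Gamma$ with the duals of $\mathfrak r=\rad_R(\Delta,\Delta)$, $E^1$ and $E^2$, respectively, such that
\begin{enumerate}[(i)]
\item $m_n\colon(E^1)^{\otimes n}\to E^2$ is dual to
\[\Gamma\xrightarrow{\zeta}\Bbbk Q\twoheadrightarrow Q_1^{\otimes n};\]
\item $m_{i+j+1}\colon(E^1)^{\otimes i}\otimes\mathfrak r\otimes(E^1)^{\otimes j}\to E^1$ is dual to
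\[Q_1\xrightarrow{\partial}A\otimes\Phi\otimes A\xrightarrow{\theta\otimes1\otimes\theta}\Bbbk Q\otimes\Phi\otimes\Bbbk Q\twoheadrightarrow Q_1^{\otimes i}\otimes\Phi\otimes Q_1^{\otimes j};\]
\item $m_{i+j+k+2}\colon(E^1)^{\otimes i}\otimes\mathfrak r\otimes(E^1)^{\otimes j}\otimes\mathfrak r\otimes(E^1)^{\otimes k}\to\mathfrak r$ is dual to
\begin{align*}
\Phi\xrightarrow{\partial}A\otimes\Phi\otimes A\otimes\Phi\otimes A&\xrightarrow{\theta\otimes1\otimes\theta\otimes1\otimes\theta}\Bbbk Q\otimes\Phi\otimes\Bbbk Q\otimes\Phi\otimes\Bbbk Q\\
&\twoheadrightarrow Q_1^{\otimes i}\otimes\Phi\otimes Q_1^{\otimes j}\otimes\Phi\otimes Q_1^{\otimes k}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Start with any minimal model $(\Omega,d)$. If a graded map $\tilde U\to\Omega_+$ induces an isomorphism $\tilde U\to\Omega_+/\Omega_+^2$, then $T(\tilde U)\to\Omega$ is surjective by nilpotency, hence bijective by dimension. Writing $d$ in the new generators gives another minimal model, and the ideal $K$ is unaffected by this change.

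Let $F=T(Q_1\oplus\Phi)$, with $Q_1$ in degree $0$ and $\Phi$ in degree $1$. Let $\pi\colon F\to\mathcal D$ be the projection, and let $\Theta\colon\mathcal D\to F$ be its section obtained by applying $\theta$ to each tensor factor $A$. It suffices to find generators with $U^1=\Phi$, $U^0=Q_1$ and $U^{-1}=\Gamma$, so that $\Omega/K=F$, and with
\begin{equation}\label{eq:goal}
\rho d|_\Gamma=\zeta,\qquad\rho d|_{Q_1\oplus\Phi}=\Theta\partial|_{Q_1\oplus\Phi}.
\end{equation}
Indeed, (i)--(iii) are the components of these two equations. We change generators three times.

\emph{Step 1.} Let $\mathcal D_+=q(\Omega_+)$ be the radical of $\mathcal D$. Since $dK\subseteq\Omega_+^2$, the map \eqref{eq:q} induces isomorphisms
\[U^0\oplus U^1\cong\Omega_+/(\Omega_+^2+K)\cong\mathcal D_+/\mathcal D_+^2\cong Q_1\oplus\Phi.\]
We may therefore take lifts of $Q_1$ and $\Phi$ along $q$ as the generators of degrees $0$ and $1$. Then $\Omega/K=F$ and $q=\pi\rho$, whence $\ker\pi=\rho(dK)$.

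\emph{Step 2.} By the Leibniz rule, $\rho d$ annihilates each word containing a generator of degree less than $-1$, or at least two generators of negative degree. The degree zero part of $\ker\pi=\rho(dK)$ thus shows that
\[\rho d\colon\Bbbk Q\otimes U^{-1}\otimes\Bbbk Q\to I\]
is a surjection of $\Bbbk Q$-bimodules. It induces a surjection $\beta\colon U^{-1}\to\Gamma$. By Lemma \ref{lem:bocsregular} and the classical isomorphism $D\Gamma\cong\Ext^2_A(\LL,\LL)$, see \cite{Bon83}, we have
\[\dim U^{-1}=\dim\Ext^2_R(\Delta,\Delta)=\dim\Ext^2_A(\LL,\LL)=\dim\Gamma,\]
so $\beta$ is bijective. Lift $\zeta$ along $\rho d$ to a map $\Gamma\to\Bbbk Q\otimes U^{-1}\otimes\Bbbk Q$. The component of this lift in $U^{-1}$ is $\beta^{-1}$, so we may use the lift to define the generators of degree $-1$. The first equation of \eqref{eq:goal} now holds.

\emph{Step 3.} For $y\in Q_1\oplus\Phi$, we have $\pi\rho d(y)=qd(y)=\partial(y)=\pi\Theta\partial(y)$. Since $\ker\pi=\rho(dK)$, there is a map $h\colon Q_1\oplus\Phi\to K$ of degree $0$ such that
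\[\rho d\,h(y)=\Theta\partial(y)-\rho d(y).\]
Elements of $K$ of non-negative degree lie in $\Omega_+^2$, so we may replace each generator $y$ by $y+h(y)$. As $h(y)\in K$, this changes neither the identification $\Omega/K=F$ nor the first equation of \eqref{eq:goal}. The second equation holds by the choice of $h$.
\end{proof}

\end{document}
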